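\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\IZ{\mathbb{Z}}
\def\IQ{\mathbb{Q}}
\def\IC{\mathbb{C}}
\def\IA{\mathbb{A}}
\def\IT{\mathbb{T}}
\def\IF{\mathbb{F}}
\def\IS{\mathbb{S}}
\def\ICP{\mathbb{CP}}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\Mb{\overline{\mathcal{M}}}
\def\vir{\mathrm{vir}}

\begin{document}

\begin{center}
{\Large\bf Off-Shell Disk Enumeration and Open-Closed Duality\\[0.6em]
for Compact Calabi-Yau Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
Relative periods of compact Calabi-Yau manifolds with toric branes predict off-shell disk invariants, but the A-model count behind these numbers has been missing, even for the quintic. We define such a count by relative stable maps on a degeneration of the manifold into two pieces. We prove that it agrees, up to an explicit sign, with genus zero Gromov-Witten invariants of the total space of the degeneration. This open-closed duality holds in every dimension and needs no positivity assumption. For Calabi-Yau complete intersections in toric varieties we deduce a mirror formula and the integrality of the Ooguri-Vafa numbers. For projective hypersurfaces of any dimension we show that the relative periods are exactly the solutions of the extended GKZ system, and we compute in closed form the disk functions proposed by Honma and Manabe.
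\end{abstract}

\section{Introduction}

Open mirror symmetry for compact Calabi-Yau manifolds is best understood on-shell. Walcher's formula for the disks ending on the real quintic \cite{W} was proved in the A-model in \cite{PSW}, explained in the B-model in \cite{MW}, and extended to higher dimensions in \cite{JinS}. No open string modulus appears in this formula.

The off-shell formalism supplies such a modulus by taking periods relative to a moving divisor \cite{LMW,JS,AHMM}. These periods satisfy an extended GKZ system \cite{AHMM,AHJ,LLY}, whose charge vectors also describe a Calabi-Yau manifold of one dimension more. This suggests an open-closed duality \cite{Mayr,AHJ,AB}. Honma and Manabe \cite{HM} carried the formalism to the hypersurfaces $X_{m+2}\subset\ICP^{m+1}$. For $m=5$ they derived the open/closed Picard-Fuchs equations by Griffiths-Dwork reduction and observed that the first off-shell invariants are integers. They also proposed that two-point functions of the dual $(m+1)$-fold count disks in $X_{m+2}$ ending on subspaces of real dimension $2p+1$. They left open the definition and computation of these counts in the A-model, and noted that the problem is unsettled for threefolds as well.

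For non-compact toric threefolds much more is known. Disks can be described by relative stable maps \cite{LS}, and Liu and Yu \cite{LY} proved the duality along these lines. Their result is an instance of the log-local principle, which van Garrel, Graber and Ruddat \cite{GGR} proved for a projective variety with a smooth nef divisor; see \cite{WY} for further correspondences for a single pair. On the compact side, Aleshkin and Liu \cite{AL} expressed the on-shell potential of the quintic through a gauged linear sigma model. Closed periods were related to degenerations into two pieces in \cite{DHT,DKY}. As far as we know, none of these works gives an enumerative meaning to the off-shell numbers of a compact manifold.

The purpose of this paper is to do so. It is known in the physics literature that the dual geometry is fibered by copies of the original manifold, with one degenerate fiber \cite{AHJ,AB}. We define the disks on that fiber and prove the following.
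\begin{enumerate}
\item For every $m\geq3$, the relative periods for $X_{m+2}$ form a space of dimension $2m+1$, which is the full solution space of the three operators of \cite{HM}.
\item For any projective semistable degeneration into two pieces, the disk invariants are, up to sign, Gromov-Witten invariants of the total space, equation (\ref{duality}). Neither a Calabi-Yau nor a nef condition is required.
\item For toric complete intersections the disk invariants are given by a hypergeometric series, equation (\ref{mirror}), and their Ooguri-Vafa numbers are integers, equation (\ref{OV}). This covers the numbers of \cite{AHMM,AHJ} for the quintic and of \cite{HM} for the septic in all degrees.
\item The disk functions proposed in \cite{HM} have the closed form (\ref{closedform}) for all $m$ and $p$.
\end{enumerate}
The main new step is the second one, and its proof develops the degeneration argument of \cite{GGR}. The third combines it with the theorems of Givental \cite{Giv} and Ionel-Parker \cite{IP}.

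The plan is as follows. Section \ref{sec:disk} defines the disk invariants, and Section \ref{sec:B} determines the relative periods. We prove the duality in Section \ref{sec:dual}. Section \ref{sec:mirror} joins the two sides and treats the septic fivefold as an example. Section \ref{sec:concl} discusses the scope of the results. A vanishing statement and a hypergeometric identity are proved in Appendices \ref{app:van} and \ref{app:hyp}.

\section{Disk enumeration via degeneration}\label{sec:disk}

In this section we define the off-shell disk invariants in the A-model. All curves have genus zero, and all insertions have even degree.

Let $\cX$ be a smooth variety of dimension $m+1$ with a projective morphism $\pi$ onto a Zariski neighborhood of $0\in\IA^1$. We assume that, as divisors,
\begin{equation}
\pi^{-1}(0)=X_1+X_2,
\label{deg}
\end{equation}
where $X_1,X_2$ are smooth and meet transversally along a connected variety $D$. Let $X$ be a general fiber. The normal bundles of $D$ in $X_1$ and $X_2$ are dual to each other, and we denote them by $\mathcal N$ and $\mathcal N^{-1}$. The \emph{winding number} of a class $\beta\in H_2(\cX,\IZ)$ is
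\begin{equation}
w=\beta\cdot X_1=-\beta\cdot X_2 .
\end{equation}

The definition is motivated by the following picture. The manifold $X$ is glued from $X_1\setminus D$ and $X_2\setminus D$ along a neck $\Sigma$, the circle bundle of $\mathcal N$. Over a cycle $G\subset D$ of complex dimension $p$ lies a cycle $\Sigma_G\subset X$ of real dimension $2p+1$. Consider a disk in $X$ whose boundary winds $|w|$ times around one circle of $\Sigma_G$. Its interior may cross the neck many times. When the circles shrink, the disk becomes a tree of rational curves in $X_1$ and $X_2$. All contact points with $D$ are then matched in pairs, except for the one that came from the boundary.

Accordingly, for $w\neq0$, a \emph{disk tree} of class $\beta$ with $n$ markings is a finite tree $\Gamma$ with the following data.
\begin{itemize}
\item Each vertex $v$ has a color $i(v)\in\{1,2\}$ and an effective class $\beta_v$ on $X_{i(v)}$. Adjacent vertices have different colors, and $\sum_v\beta_v=\beta$ in $\cX$.
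\item Each edge $e$ has a positive integer weight $w_e$. The markings $1,\ldots,n$ are distributed among the vertices.
\item One vertex carries in addition a \emph{leg} of weight $|w|$.
\item The weights at $v$, including that of the leg, add up to $\beta_v\cdot D$.
\end{itemize}
The last condition forces the leg to have color $2$ if $w>0$ and color $1$ if $w<0$. It also shows that every $\beta_v$ is nonzero, so the number of disk trees is finite.

Let $\Mb_v$ be the moduli space of stable maps to $X_{i(v)}$ relative to $D$ \cite{Li}, with the class, contact orders and markings given at $v$.\footnote{Relative and logarithmic stable maps give the same invariants \cite{AMW}. We use the latter in the proofs.} For $\alpha_1,\ldots,\alpha_n\in H^*(\cX)$ and $\gamma\in H^*(D)$, the \emph{off-shell disk invariant} is
\begin{equation}
N_\beta(\alpha_1,\ldots,\alpha_n;\gamma)=
\sum_\Gamma\frac{\prod_e w_e}{|\mathrm{Aut}\,\Gamma|}
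\int_{\Delta^!\prod_v[\Mb_v]^{\vir}}ev_0^*\gamma\,\prod_{j=1}^n ev_j^*\alpha_j .
\label{defN}
\end{equation}
Here $\Delta^!$ imposes the diagonal of $D$ at every edge, and $ev_0$ is the evaluation at the leg. The class $\gamma$ is dual to the cycle $G$. The weights are those of the usual degeneration formula, so that the same sum without a leg counts spheres in $X$.

\section{Relative periods in general dimensions}\label{sec:B}

We next turn to the B-model of $X_{m+2}$, with $m\geq3$. In the torus chart, the mirror manifold and its divisor are
\begin{equation}
Y_z=\Big\{x\in(\IC^*)^{m+2}\ \Big|\ \sum_i x_i=1,\ \prod_i x_i=z\Big\},\qquad
V_s=Y_z\cap\{x_{m+2}=s\}.
\end{equation}
In the variables of \cite{HM}, $x_i=y_i^{m+2}/\big((m+2)\psi\prod_jy_j\big)$ and $s=\phi/\big((m+2)\psi\big)$. The relative periods are the functions
\begin{equation}
\int_\Gamma\Omega,\qquad \Gamma\in H_m(Y_z,V_s;\IC),\qquad
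\Omega=\frac{d\log x_1\wedge\cdots\wedge d\log x_{m+2}}{d(\sum_i x_i)\wedge d\log(\prod_i x_i)} .
\label{relper}
\end{equation}
We use the coordinates $z_1=-z/s$ and $z_2=-s$, and we write
\[
\theta_i=z_i\partial_{z_i},\qquad \vartheta=\theta_1-\theta_2,\qquad \Theta=(m+1)\theta_1+\theta_2 .
\]
Thus $\vartheta=-s\partial_s$ at fixed $z$. The factorized GKZ operators of \cite{HM} are
\begin{align}
\begin{split}
\widetilde\cD_1&=\Big[(1+z_2)\theta_1^m+(m+1)z_1\prod_{k=1}^m(\Theta+k)\Big]\vartheta,\\
\cD_2&=\big[\theta_2+z_2(\Theta+1)\big]\vartheta,\\
\widetilde\cD_3&=(\theta_2-z_2\vartheta)\theta_1^m-(m+2)z_1z_2\prod_{k=1}^{m+1}(\Theta+k).
\end{split}
\label{GKZ}
\end{align}
The closed string operator in dimension $m$ is
\[
\cL_m=\theta_z^{m+1}-(m+2)z\prod_{k=1}^{m+1}\big((m+2)\theta_z+k\big).
\]

\subsection{Solutions of the extended GKZ system}

As for the quintic \cite{AHMM,AHJ}, the open string derivative is governed by the mirror family of one dimension less. Its modulus is
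\begin{equation}
y=-\frac{z_1}{(1+z_2)^{m+1}}=\frac{z}{s(1-s)^{m+1}} .
\end{equation}
The first order operator in the brackets of $\cD_2$ annihilates exactly the functions $g(y)/(1+z_2)$. For any $g$ we have
\[
(\Theta+k)\frac{g(y)}{(1+z_2)^k}=\frac{\big((m+1)\theta_y+k\big)g(y)}{(1+z_2)^{k+1}} .
\]
Using this for $k=1,\ldots,m$, we find
\begin{equation}
\widetilde\cD_1\Pi=\cD_2\Pi=0\quad\Longleftrightarrow\quad
\vartheta\Pi=\frac{g(y)}{1+z_2}\ \text{ with }\ \cL_{m-1}g=0 .
\label{sub}
\end{equation}
If $g=0$, then $\Pi$ depends on $z$ only, and $\widetilde\cD_3$ acts on it as $\cL_m$. Hence (\ref{GKZ}) has at most $m+(m+1)$ independent solutions.

To write them down, put $[x]_k=\Gamma(x+k+1)/\Gamma(x+1)$ for $k\in\IZ$. The Frobenius series of \cite[Appendix D]{HM}, divided by its leading coefficient, is
\begin{equation}
\Pi(\rho_1,\rho_2)=\sum_{d_1,d_2\geq0}
\frac{[(m+1)\rho_1+\rho_2]_{(m+1)d_1+d_2}}{[\rho_1]_{d_1}^{m+1}\,[\rho_2]_{d_2}}\,
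\frac{(-1)^{d_1-d_2}(\rho_1-\rho_2)}{\rho_1-\rho_2+d_1-d_2}\,
z_1^{d_1+\rho_1}z_2^{d_2+\rho_2},
\label{Frob}
\end{equation}
where the second fraction is $1$ for $d_1=d_2$. We expand
\[
\Pi(\rho,\rho)=\sum_k\Pi_k\rho^k,\qquad \Pi(\rho,0)=\sum_k\widehat\Pi_k\rho^k .
\]
Then $\widehat\Pi_0=\Pi_0$, and $\Pi_0,\ldots,\Pi_m$ are the usual solutions of $\cL_m$. The operator $\vartheta$ cancels the last denominator in (\ref{Frob}), after which the sum over $d_2$ is a binomial series. This gives
\begin{equation}
\vartheta\,\Pi(\rho,0)=\frac{\rho\,\varpi(y;\rho)}{1+z_2},\qquad
\varpi(y;\rho)=(-y)^\rho\sum_{d\geq0}\frac{[(m+1)\rho]_{(m+1)d}}{[\rho]_d^{m+1}}\,y^d=\sum_k\varpi_k\rho^k .
\label{dPi}
\end{equation}
The functions $\varpi_0,\ldots,\varpi_{m-1}$ are a basis of solutions of $\cL_{m-1}$. So $\widehat\Pi_1,\ldots,\widehat\Pi_m$ satisfy (\ref{sub}) with independent $g$.

It remains to apply $\widetilde\cD_3$. Let $c_{d_1,d_2}$ be the coefficients of $\Pi(\rho,0)$, and put $k_1=d_1+\rho$ and $\nu=(m+1)k_1+d_2$. Then
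\[
\frac{c_{d_1,d_2-1}}{c_{d_1,d_2}}=\frac{d_2(d_2-k_1)}{\nu(k_1-d_2+1)},\qquad
\frac{c_{d_1-1,d_2-1}}{c_{d_1,d_2}}=\frac{k_1^{m+1}d_2}{\nu(\nu-1)\cdots(\nu-m-1)} .
\]
For $d_1>0$, the coefficient of $z_1^{k_1}z_2^{d_2}$ in $\widetilde\cD_3\Pi(\rho,0)$ is therefore
\[
c_{d_1,d_2}\,\frac{k_1^md_2}{\nu}\,\big[\nu-(d_2-k_1)-(m+2)k_1\big]=0 .
\]
For $d_1=0$ the last term in the bracket is absent, and what remains is $O(\rho^{m+1})$. Thus the solution space of (\ref{GKZ}) has dimension $2m+1$ and the basis
\begin{equation}
\Pi_0,\ \Pi_1,\ldots,\Pi_m,\ \widehat\Pi_1,\ldots,\widehat\Pi_m .
\label{basis}
\end{equation}

\subsection{Comparison with the chain integrals}

We recall some standard facts on the closed sector \cite{Bat}. For generic $z$, the homology of $Y_z$ agrees with that of its ambient torus in degrees below $m$. In degree $m$, the kernel $K_m$ of the map to the homology of the torus has rank $m+1$. The periods of $\Omega$ satisfy $\cL_m$ and do not all vanish. Now $H_m(Y_z)/K_m$ has trivial monodromy, while $\cL_m$ is irreducible \cite{BH}. It follows that integration maps $K_m$ isomorphically onto the solutions of $\cL_m$. The same holds with $m-1$ in place of $m$.

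Rescale $x_i=(1-s)x_i'$ for $i\leq m+1$; this is the known iterated fibration of the mirror family \cite{DM}. It identifies $V_s$ with the mirror manifold of dimension $m-1$ and modulus $y$. If $\Omega'$ is the holomorphic form of the latter, then $\Omega=\pm\frac{ds}{s(1-s)}\wedge\Omega'$. Consequently
\begin{equation}
\vartheta\int_\Gamma\Omega=\pm\frac{1}{1+z_2}\int_{\partial\Gamma}\Omega' ,
\end{equation}
and every relative period satisfies (\ref{sub}).

The boundaries $\partial\Gamma$ fill the kernel of $H_{m-1}(V_s)\to H_{m-1}(Y_z)$. This kernel is $K_{m-1}$, because the homology of a subtorus injects into that of the torus. So every solution $g$ of $\cL_{m-1}$ occurs. Moreover $g=0$ forces $\partial\Gamma=0$, in which case we have a closed period. The relative periods thus form a space of dimension $2m+1$.

Finally, let $\Pi$ be a relative period. It differs by a function of $z$ from a solution of (\ref{GKZ}) with the same $g$. Hence $\widetilde\cD_3\Pi$ is a function of $z$ alone. It vanishes for closed periods, so it is a linear function $R(g)$ of $g$. Continue $\Pi$ around $s=0$ at fixed $z$. This leaves functions of $z$ unchanged, and it acts on $g$ by a local monodromy $T$ at $y=\infty$. Therefore $R(Tg)=R(g)$. The exponents of $\cL_{m-1}$ at infinity are $k/(m+1)$ with $k=1,\ldots,m$, so $T-1$ is invertible and $R=0$.

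We conclude that \emph{for every $m\geq3$ the relative periods (\ref{relper}) are exactly the solutions of (\ref{GKZ}), with the basis (\ref{basis}).}

\section{Open-closed duality}\label{sec:dual}

We now return to an arbitrary degeneration (\ref{deg}). A connected curve of winding number $w\neq0$ lies in the central fiber, so the Gromov-Witten invariants of $\cX$ in such a class are well defined. In this section we prove that, \emph{for every class $\beta$ with $w\neq0$ and all $\gamma,\alpha_1,\ldots,\alpha_n\in H^*(\cX)$,}
\begin{equation}
\big\langle [X_1]\gamma,\ \alpha_1,\ldots,\alpha_n\big\rangle^{\cX}_\beta
=\sigma(w)\,N_\beta(\alpha_1,\ldots,\alpha_n;\gamma|_D),\qquad
\sigma(w)=\mathrm{sgn}(w)(-1)^{w-1}.
\label{duality}
\end{equation}
The marking that carries $[X_1]\gamma$ is given the label $0$.

\subsection{Degeneration of the total space}

We degenerate $\cX$ itself by setting $\pi=\lambda^2\tau$ and letting $\lambda\to0$. Near $D$ write $\pi=ab$, with $X_1=\{b=0\}$ and $X_2=\{a=0\}$. The variety $\{ab=\lambda^2\tau\}\subset\cX\times\IA^2$ has a resolution $\mathcal W$ with three charts
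\[
a_1b_1=\lambda,\qquad a_2b_2=\tau,\qquad a_3b_3=\lambda ,
\]
glued by $b_1a_2=b_2a_3=1$, where $a=a_1$ and $b=b_3$. Globally, $\mathcal W$ is Li's twice expanded degeneration \cite{Li}, with its three parameters set to $(\lambda,\tau,\lambda)$. It is smooth and projective over its image in the $(\lambda,\tau)$-plane.

The projection $\mathcal W\to\cX$ identifies each fiber over $\lambda\neq0$ with $\cX$. The fiber over $\lambda=0$ is a normal crossing chain
\begin{equation}
(X_1\times\IA^1)\ \cup_{B_1}\ Z\ \cup_{B_2}\ (X_2\times\IA^1),\qquad B_i\cong D\times\IA^1,
\label{chain}
\end{equation}
where $\IA^1$ is the $\tau$-line. The charts show the following properties of $Z$.
\begin{itemize}
\item The map to $\cX$ restricts to a fiber bundle $\varphi:Z\to D$, and $Z\setminus(B_1\cup B_2)$ is the total space of $\mathcal N\oplus\mathcal N^{-1}$. The form $da_2\wedge db_2=d\log a_2\wedge d\tau$ gives $K_Z+B_1+B_2=\varphi^*K_D$.
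\item Over $\tau\neq0$ we have $Z=P\times\IC^*$, where $P=\mathbb P(\mathcal O\oplus\mathcal N)$. The divisors $B_1,B_2$ cut out the two disjoint sections of $P$.
\item The fiber over $\tau=0$ consists of two $\ICP^1$-bundles $P_1,P_2$ over $D$, and $P_i$ meets only $B_i$. Their fibers $\ell_i$ satisfy $\ell_1\cdot P_1=-1$ and $\ell_2\cdot P_1=1$.
\end{itemize}
Let $E\subset\mathcal W$ be the component of $\{\tau=0\}$ given by $b_2=0$. It restricts to $X_1$ on a general fiber, and to $(X_1\times0)\cup P_1$ on (\ref{chain}). We extend $[X_1]$ to $\mathcal W$ as $[E]$, and we pull back $\gamma$ and the $\alpha_j$ from $\cX$. On $Z$, the latter classes are pulled back from $D$.

Consider curves in the fibers of $\lambda$ that push forward to $\beta$ and have degree $w$ on $E$. Since $w\neq0$, they lie over $\tau=0$. Their moduli space is therefore proper over the $\lambda$-line, and the invariant can be computed at $\lambda=0$.

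We apply the degeneration formula \cite{Li,KLR} along $B_1\sqcup B_2$, as an identity of cycles.\footnote{This identity is local on the moduli spaces and does not need the individual vertex spaces to be proper. It is used in the same way, for the same type of components, in \cite[Section 2]{GGR}.} It expresses the left side of (\ref{duality}) as a sum over trees, with weights $\prod_ew_e/|\mathrm{Aut}|$. Each edge joins an \emph{outer} vertex, mapping to $X_i\times\IA^1$, with an \emph{inner} vertex, mapping to $Z$. At each edge the diagonal of $D\times\IA^1$ is imposed. We call the vertex with the marking $0$ the \emph{root}.

\subsection{Evaluation of the trees}

The function $\tau$ has a constant value $\tau_v$ on the curve at each vertex $v$. The insertion $[E]$ restricts the root to $\tau=0$. The $\IA^1$ factors of the diagonals impose $\tau_v=\tau_{v'}$ along every edge. Since the graph is a tree, these conditions differ by an invertible linear change from the conditions $\tau_v=0$ for all $v$ other than the root. Hence we may replace each non-root class $[\Mb_v]^{\vir}$ by its Gysin restriction to $\tau_v=0$, and then impose only the diagonals of $D$. All spaces are now proper.

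\paragraph{Outer vertices other than the root.}
In genus zero, the restriction is the virtual class of maps to $X_i$ relative to $D$.

\paragraph{Inner vertices other than the root.}
Let $k$ be the number of markings at $v$, contact points included. Only the pushforward of the restricted class to $D^k$ matters. The map $\Mb_v\to D^k\times\IA^1$ is proper, so we may restrict to $\tau_v=1$ instead. There we obtain the virtual class of maps to $P$ relative to both sections.

By Appendix \ref{app:van}, its pushforward vanishes unless $\varphi_*\beta_v=0$ and $k\leq2$. The vertex has an edge, so $\beta_v$ is then a positive multiple $j$ of the fiber class. Such a curve meets both sections. It is therefore the totally ramified $j$-fold cover of a fiber, with no further marking, and it contributes $1/j$ times the diagonal of $D$. Together with its two edges of weight $j$, it acts as a single edge of weight $j$ between the colors $1$ and $2$.

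\paragraph{The root.}
Outer vertices and the covers just described have degree zero on $E$. Since $w\neq0$, the root $v$ must be an inner vertex with $\beta_v\cdot P_1=w$. By Appendix \ref{app:van} again, it contributes only if $\varphi_*\beta_v=0$ and $k\leq2$.

In that case $\beta_v=j_1\ell_1+j_2\ell_2$, where $j_i$ is the total contact order with $B_i$ and $j_2-j_1=w$. One marking is the marking $0$, so there is room for just one contact point. Thus $\beta_v=|w|\ell_i$, with $i=2$ for $w>0$ and $i=1$ for $w<0$. The root has one edge, of weight $|w|$, and carries none of the $\alpha_j$.

In the fiber of $\varphi$, the line $\ell_i$ has normal bundle $\mathcal O(-1)$. Without the marking $0$, its maximally tangent covers of degree $|w|$ contribute
\[
ev_*[\Mb]^{\vir}=\frac{(-1)^{w-1}}{w^2}\,[D]
\]
by \cite[Proposition 2.4]{GGR}. This is a fiberwise computation, based on \cite{BP}, and does not depend on $\mathcal N$. The divisor equation for $[P_1]$ gives a factor $w$, and $\gamma$ passes to the contact point. With the weight of the edge, the root therefore acts as a leg with insertion $\gamma|_D$ and coefficient
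\[
|w|\cdot w\cdot\frac{(-1)^{w-1}}{w^2}=\sigma(w).
\]

Replacing the root by a leg, and the other inner vertices by edges, is a bijection from the surviving trees to the disk trees of class $\beta$. It preserves automorphism groups. The sum is thus $\sigma(w)$ times (\ref{defN}), which proves (\ref{duality}).

\section{Off-shell mirror symmetry}\label{sec:mirror}

With the duality at hand, the disk invariants can be computed by closed string methods. We do this for toric complete intersections and then specialize to $X_{m+2}$.

\subsection{The dual Calabi-Yau manifold}

Let $\IT$ be a smooth projective toric variety with toric divisors $T_a$. Let $L_1,\ldots,L_r$ be nonzero nef classes with sum $-K_\IT$, where $r\geq2$, and let $f_i$ be a general section of $L_i$. We assume that $D=\{f_1=\cdots=f_r=0\}$ is connected of dimension $m-1\geq2$. Our manifold $X$ is the Calabi-Yau $m$-fold of type $(L_1+L_2,L_3,\ldots,L_r)$.

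Consider the toric variety $\IF=\mathbb P(\mathcal O\oplus L_2)\times\ICP^1$. Let $u,v$ be the fiber coordinates of the first factor. Their divisor classes $U$ and $U'=U+L_2$ satisfy $UU'=0$. Let $[\pi_0:\pi_1]$ be coordinates on $\ICP^1$, with divisor class $S$. For general sections $f,f'$ of $L_1+L_2$ and $f_1'$ of $L_1$, define $\widehat X\subset\IF$ by
\begin{equation}
\pi_0f_2u=\pi_1v,\qquad
(\pi_0f+\pi_1f')u=(\pi_0f_1+\pi_1f_1')v,\qquad
f_3=\cdots=f_r=0 .
\label{Xhat}
\end{equation}
Without the second equation, this is the blow-up of a smooth variety along the smooth center $f_2=\pi_1=0$. The second equation is a general member of a base point free system, so $\widehat X$ is smooth. The classes $U'+S$, $L_1+U'+S$, $L_3,\ldots,L_r$ of the equations are nef and add up to $-K_\IF$. Hence $\widehat X$ is a compact Calabi-Yau $(m+1)$-fold.

Put $\cX=\{\pi_0\neq0\}\subset\widehat X$ and $\pi=\pi_1/\pi_0$. The general fiber is of the type of $X$. The central fiber has the form (\ref{deg}), with
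\[
X_1=\{u=f_1=0\},\qquad X_2=\{f_2=0,\ fu=f_1v\}.
\]
On $\widehat X$ we have $[X_1]=U$, $[X_2]=S-U$ and $US=0$.

From now on we only use classes with $S\cdot\beta=0$, and we sum over classes with the same image in $\IF$. Such a class is a pair $(d,j)$, with $d$ effective in $\IT$ and $j=U'\cdot\beta\geq0$. Its winding number is $w=j-L_2\cdot d$.

\subsection{Mirror formula and integrality}

Let $H$ be a basis of $H^2(\IT,\IZ)$, with corresponding variables $z$. For a divisor class $L$ we abbreviate $[L]_{L\cdot d}$ to $[L]_d$. Define
\begin{equation}
\underline I(z,\hat z)=\sum_{d,j}z^{d+H}\hat z^{\,w+U}A_d\,
\frac{[L_1+U']_{L_1\cdot d+j}\,[L_2]_d}{[U']_j}\,\frac{(-1)^wU}{U+w},\qquad
A_d=\frac{\prod_{i\geq3}[L_i]_d}{\prod_a[T_a]_d},
\label{Irel}
\end{equation}
where the last fraction in $\underline I$ is $1$ for $w=0$. This fraction equals $1/([U]_w[-U]_{-w})$. So when $L_2$ is a toric divisor, $\underline I$ is the Frobenius series for the toric brane with the charge vector $(-1,0,\ldots,0,1;1,-1)$ of \cite{AHMM}. Let $\underline I^{(k)}$ be its part of complex degree $k$. The open/closed mirror map is
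\[
\mathbf t=\underline I^{(1)}/\underline I^{(0)},\qquad q^\beta=e^{\mathbf t\cdot\beta}.
\]

Givental's theorem \cite{Giv} applies to a smooth Calabi-Yau complete intersection of nef divisors in a smooth projective toric variety. Its $I$-function has one factor $[\,\cdot\,]_\beta$ in the numerator for each equation, and one in the denominator for each toric divisor. The theorem states that, after pairing with any ambient class,
\begin{equation}
\frac{I}{I^{(0)}}=J\equiv e^{\mathbf t}\Big(1+\sum_{\beta\neq0}q^\beta\,ev_*\frac{[\Mb_{0,1}(\widehat X,\beta)]^{\vir}}{1-\psi}\Big),
\qquad \mathbf t=\frac{I^{(1)}}{I^{(0)}} .
\label{Giv}
\end{equation}
Since $S$ is nef, we may keep only the terms with $S\cdot\beta=0$. We shall pair only with multiples of $U$ or $S$, so we may also work modulo $S$. For (\ref{Xhat}) the factors $[U']_j$ then cancel, and
\begin{equation}
I(\zeta,\xi)=\sum_{d,j}\zeta^{d+H}\xi^{w+U}A_d\,\frac{[L_1+U']_{L_1\cdot d+j}}{[U]_w}.
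\label{IGiv}
\end{equation}
Appendix \ref{app:hyp} shows that (\ref{Irel}) and (\ref{IGiv}) differ only by a scalar factor and an invertible change of variables. Hence (\ref{Giv}) also holds with $\underline I$ in place of $I$.

Pair the degree two part of (\ref{Giv}) with $U\gamma$, where $\gamma\in H^{2m-4}(\IT)$, and use (\ref{duality}). We obtain the \emph{off-shell mirror formula}
\begin{equation}
\int_{X_1}\gamma\,\frac{\underline I^{(2)}}{\underline I^{(0)}}
=\frac12\int_{X_1}\gamma\,\mathbf t^2
+\sum_{w\neq0}\sigma(w)N_\beta(\gamma)\,q^\beta
+\sum_{w=0,\ \beta\neq0}\big\langle[X_1]\gamma\big\rangle^{\widehat X}_\beta\,q^\beta .
\label{mirror}
\end{equation}
The last sum counts spheres and does not involve the open string modulus.

For integrality we use \cite[Theorem 9.2]{IP}; see also \cite{Chou}. On a compact Calabi-Yau manifold of dimension at least three, the generating function of genus zero $k$-point invariants with integral insertions is $\sum_\beta n_\beta\sum_{\ell\geq1}\ell^{k-3}q^{\ell\beta}$ with $n_\beta\in\IZ$. We apply this to $\widehat X$ with $k=n+1$, noting that $\ell\beta$ has nonzero winding exactly when $\beta$ does. By (\ref{duality}), \emph{for all integral classes $\alpha_1,\ldots,\alpha_n,\gamma$ on $\widehat X$,}
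\begin{equation}
\sum_{w\neq0}\sigma(w)N_\beta(\alpha_1,\ldots,\alpha_n;\gamma)\,q^\beta
=\sum_{w\neq0}n_\beta\sum_{\ell\geq1}\ell^{\,n-2}q^{\ell\beta},\qquad n_\beta\in\IZ .
\label{OV}
\end{equation}
For $n=0$ this is the Ooguri-Vafa expansion in dilogarithms. For integral $\gamma$, the same theorem gives such an expansion for the last sum in (\ref{mirror}).

\subsection{Disk partition functions of the hypersurfaces}

Now let $\IT=\ICP^{m+1}$, $L_1=(m+1)h$ and $L_2=h$, so that $X=X_{m+2}$. Then $X_1$ is a hypersurface of degree $m+1$, and $X_2$ is the blow-up of $\ICP^m$ along a complete intersection $C$ of type $(m+1,m+2)$.

Over $\pi_0\neq0$, the first equation in (\ref{Xhat}) defines the toric blow-up of $\ICP^{m+1}\times\IA^1$ along a hyperplane of the central fiber. Its toric divisors have the classes $h$ ($m+1$ times), $U'$, $U$ and $-U$, and $\cX$ has the class $(m+1)h+U'$. The charge vectors are therefore
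\[
l^1=(-m-1,1,\ldots,1,0;-1,1),\qquad l^2=(-1,0,\ldots,0,1;1,-1).
\]
So $\cX$ is the non-compact dual manifold of \cite{HM}. Our compactification differs from theirs, which does not affect the classes with $w\neq0$.

With $(d_1,d_2)=(d,j)$, $z_1=z/\hat z$ and $z_2=\hat z$, the series $\underline I$ is $\Pi(h,U')$ from (\ref{Frob}). Put $\hat h=-[X_1]=h-U'$. The mirror map becomes
\[
\mathbf t=t_1h+t_2U'=t_1\hat h+tU',\qquad t_1=\widehat\Pi_1/\Pi_0,\qquad t=t_1+t_2=\Pi_1/\Pi_0 ,
\]
and we write $q_i=e^{t_i}$. Since $U'$ vanishes on $X_1$, the choice $\gamma=h^{m-2}$ in (\ref{mirror}) gives
\begin{equation}
F_1\equiv(m+1)\frac{\widehat\Pi_2}{\Pi_0}
=\frac{m+1}{2}t_1^2+\sum_{(d_1,d_2)\neq0}n_{d_1,d_2}\,\mathrm{Li}_2(q_1^{d_1}q_2^{d_2}),\qquad n_{d_1,d_2}\in\IZ .
\label{F1}
\end{equation}
For $d_1\neq d_2$, the coefficient of $q_1^{d_1}q_2^{d_2}$ is $\sigma(d_2-d_1)N_{(d_1,d_2)}(h^{m-2})$. By Section \ref{sec:B}, the left side is a ratio of relative periods. Pairing (\ref{Giv}) with $[X_2]h^{m-2}$ instead shows that $F_2=(m+2)\Pi_2/\Pi_0-F_1$ also has an integral expansion in dilogarithms. For $m=5$ these are the two families of numbers tabulated in \cite[Appendix D]{HM}.

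We next consider the two-point functions of \cite[Section 5]{HM}.\footnote{We read the class $h_1$ in those functions as the class conjugate to $t_1$ at fixed $t$, which is $\hat h$. This agrees with the intersection numbers given there and with the interpretation of $F_1$ in their Appendix D.} From $UU'=0$ we get $\hat h^k=-[X_1]h^{k-1}$. So for $1\leq p\leq m-1$ and $w\neq0$, the duality (\ref{duality}) reads
\begin{equation}
\big\langle\hat h^p,\hat h^{m-p}\big\rangle^{\cX}_\beta=-\sigma(w)\,N_\beta(\hat h^p;h^{m-1-p}).
\label{HMdual}
\end{equation}
The class $h^{m-1-p}$ is dual to a cycle $G\subset D$ of dimension $p$. Thus the second marked point has become a boundary on $\Sigma_G$, of real dimension $2p+1$, as proposed in \cite{HM}.

To evaluate (\ref{HMdual}) we use the standard fundamental solution of the quantum differential equation, defined by
\[
\int_{\widehat X}\IS(\alpha)\gamma=\int_{\widehat X}e^{\mathbf t}\alpha\gamma+\sum_{\beta\neq0}q^\beta\Big\langle\alpha,\frac{e^{\mathbf t}\gamma}{1-\psi}\Big\rangle_\beta .
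\]
It satisfies $\IS(1)=J$ and $\partial\,\IS(\alpha)=\IS(\hat h*\alpha)$, where $\partial=\partial/\partial t_1$ at fixed $t$. Put
\[
\IS_p=\frac{1}{m+1}\sum_{k=0}^m\rho^k\int_{X_1}\IS(\hat h^p)\,h^{m-k}.
\]
We work modulo $\rho^{m+1}$. Then $\IS_0=\Pi(\rho,0)/\Pi_0$, and $\IS_p=\rho^p+O(\rho^{p+1})$ for dimension reasons.

The ambient classes are closed under the quantum product \cite[Corollary 2.5]{Iri}. On $\widehat X$ they satisfy $\hat hU'=\hat hS=S^2=0$. Hence, for $1\leq p\leq m-1$,
\[
\hat h*\hat h^p=C_p\,\hat h^{p+1}+C'\,U'^{\,p+1}+C''\,SU'^{\,p}.
\]
A connected curve with $S\cdot\beta=0$ cannot meet both $X_1$ and a general fiber. Pairing with $SU'^{\,m-p-1}$ therefore gives $(m+2)C'=0$. For the same reason, $\IS(SU'^{\,p})$ pairs to zero with multiples of $[X_1]$. It follows that
\begin{equation}
\partial\,\IS_0=\IS_1,\qquad \partial\,\IS_p=C_p\,\IS_{p+1}.
\label{rec}
\end{equation}
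Next we pair with $\hat h^{m-p}$. Using $\int\hat h^{m+1}=-(m+1)$, the divisor equation with $\hat h\cdot\beta=-w$, and (\ref{HMdual}), we find
\begin{equation}
(m+1)C_p=m+1+\sum_{w\neq0}(-1)^w|w|\,N_\beta(\hat h^p;h^{m-1-p})\,q^\beta .
\label{Cp}
\end{equation}

Let $I_p(y)$ be the power series that govern the closed string correlators of $D$. They are defined inductively by
\[
I_0=\varpi_0,\qquad \Phi_0=\varpi(y;\rho)/\varpi_0,\qquad
\theta_y\Phi_{p-1}=I_p\,\Phi_p,\qquad \Phi_p=\rho^p+O(\rho^{p+1}).
\]
Fixing $t$ means fixing $z$, so $\partial=(\vartheta t_1)^{-1}\vartheta$. From (\ref{dPi}) and the definition of $y$,
\[
\vartheta t_1=\frac{I_0(y)}{(1+z_2)\Pi_0(z)},\qquad \IS_1=\rho\,\Phi_0,\qquad
\vartheta\log y=\frac{1+(m+2)z_2}{1+z_2}.
\]
By induction on $p$, (\ref{rec}) now gives $\IS_{p+1}=\rho\,\Phi_p$ and $C_p=I_p(y)\,\partial\log y$. Comparing with (\ref{Cp}), we obtain \emph{for all $m\geq3$ and $1\leq p\leq m-1$}
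\begin{equation}
m+1+\sum_{w\neq0}(-1)^w|w|\,N_\beta(\hat h^p;h^{m-1-p})\,q^\beta
=(m+1)\big(1+(m+2)z_2\big)\,\Pi_0(z)\,\frac{I_p(y)}{I_0(y)} .
\label{closedform}
\end{equation}
This determines every disk invariant in (\ref{HMdual}).

\subsection{Example: the septic fivefold}

As a check that is independent of the duality, we evaluate three invariants $N_{(d_1,d_2)}(h^3)$ for $m=5$ directly from (\ref{defN}). Here $X_1$ is the Fano sextic in $\ICP^6$. The coefficients $[6h]_{6d}/[h]_d^7$ of its $I$-function for $d=1,2$ are
\[
720+5544h+4536h^2+\cdots,\qquad 3742200+30383910h+\cdots .
\]
Its quantum differential equation then gives
\[
\langle h^4\rangle_1^{X_1}=33264,\qquad
\langle h^5\rangle_2^{X_1}=20898000,\qquad
\langle h^2,h^4\rangle_2^{X_1}=532589904 .
\]

In the class $(0,1)$ the only tree is an exceptional line of $X_2$, so $N_{(0,1)}=\deg C=42$. In the class $(1,0)$ it is a line in $X_1$, so $N_{(1,0)}=33264$.

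In the class $(2,1)$ the disk crosses the neck. The only tree is a conic in $X_1$ with two simple contacts, one of which is glued to an exceptional line. That contact point must lie on $C$, whose class in $D$ is $7h$. By Gathmann's formula \cite{Ga}, the relative count is the absolute one minus the contribution of coinciding contact points. Thus
\[
N_{(2,1)}=7\big(\langle h^2,h^4\rangle_2^{X_1}-\langle h^5\rangle_2^{X_1}\big)=3581843328 .
\]
The three classes are primitive, so (\ref{F1}) gives
\[
n_{0,1}=42,\qquad n_{1,0}=-33264,\qquad n_{2,1}=-3581843328 .
\]
These are the values found from the B-model in \cite[Appendix D]{HM}.

\section{Conclusions and discussions}\label{sec:concl}

We have identified the off-shell invariants of compact Calabi-Yau manifolds with virtual counts of trees of rational curves that have one free contact point. For the hypersurfaces $X_{m+2}$ in every dimension, these counts, the closed invariants of the dual $(m+1)$-fold, and the relative periods of the mirror determine one another. The integrality observed in \cite{AHMM,AHJ,HM} for the quintic and the septic follows in all degrees.

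Two limits of the results should be stated. First, the disks are defined on the degenerate fiber, in the spirit of \cite{LS}. The cycle $\Sigma_G$ is not Lagrangian, since $G$ is a complex subvariety. For $p=1$ this is visible in (\ref{F1}), where the derivative $(m+1)t_1$ of the classical term is the complexified area of $G$. We make no claim about counts of bordered curves with a Lagrangian boundary condition, and a direct A-model passage to the disks on the real locus remains to be found.

Second, (\ref{mirror}) and (\ref{OV}) hold for all the toric complete intersections of Section \ref{sec:mirror}, but we have identified the series (\ref{Irel}) with actual chain integrals only for $X_{m+2}$.

\appendix
\section{Vanishing of the inner vertices}\label{app:van}

Let $W$ be either $P$ or $Z$ from Section \ref{sec:dual}. Let $B\subset W$ be the union of its two boundary divisors, and let $\varphi:W\to D$ be the projection. Let $\Mb$ be a moduli space of genus zero stable log maps to $(W,B)$, of class $b$ and with $k$ markings in total. Assume that $\varphi_*b\neq0$ or $k\geq3$. Then projection and stabilization define a map
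\[
\bar\varphi:\Mb\to\Mb_D\equiv\Mb_{0,k}(D,\varphi_*b).
\]
We show that
\begin{equation}
\bar\varphi_*[\Mb]^{\vir}=0\quad(W=P),\qquad
\bar\varphi_*\big(ev_0^*[P_1]\cap[\Mb]^{\vir}\big)=0\quad(W=Z).
\label{van}
\end{equation}
In the second case the class is taken on the proper substack $ev_0^{-1}(P_1)$. The evaluation to $D^k$ factors through $\bar\varphi$, so (\ref{van}) gives the two vanishing statements used in Section \ref{sec:dual}.

We use the factorization of $\bar\varphi$ constructed in \cite[Section 4]{GGR}.\footnote{That construction is stated for projective $W$. For $W=Z$, let $\tau$ range over $\ICP^1$ and then restrict to an open substack.} It has the form
\[
\Mb\xrightarrow{\ \mu\ }\mathcal M\longrightarrow\Mb_D .
\]
Here $\mathcal M$ parametrizes maps to $D$ from the log curve before stabilization. It is the base change of $\Mb_D$ along the stabilization map $\nu$ between stacks of curves labeled by homology classes. Its obstruction theory is given by the cohomology of the pullback of $T_D$, and $[\mathcal M]^{\vir}=\nu^![\Mb_D]^{\vir}$. None of this uses positivity, which serves in \cite{GGR} to make $\mu$ smooth.

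In our case $\mu$ need not be smooth, and we use a virtual pullback instead. Consider the exact sequence of vector bundles
\[
0\to T_{W/D}(-\log B)\to T_W(-\log B)\to\varphi^*T_D\to0 .
\]
The cohomology of the first bundle along the curves is a complex of amplitude $[0,1]$. It gives a perfect relative obstruction theory for $\mu$, and the sequence makes it compatible with those of $\Mb$ and $\mathcal M$. By the functoriality of virtual pullbacks \cite{Man},
\[
[\Mb]^{\vir}=\mu^!\nu^![\Mb_D]^{\vir}.
\]

We finish with the dimension argument of \cite{Man2}. Let $\delta$ be the virtual dimension of $\Mb_D$. Represent $[\Mb_D]^{\vir}$ by a cycle whose support $Q$ has dimension $\delta$. Both $\mu^!$ and $\nu^!$ commute with pushforward from closed substacks, so $[\Mb]^{\vir}$ is represented by a cycle on $\bar\varphi^{-1}(Q)$.

Since $K_W+B=\varphi^*K_D$, the virtual dimension of $\Mb$ is $\delta+\dim W-\dim D$. This is $\delta+1$ for $P$ and $\delta+2$ for $Z$. Both classes in (\ref{van}) therefore come from $A_{\delta+1}(Q)=0$.

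\section{Comparison of the two hypergeometric series}\label{app:hyp}

We show that the series (\ref{Irel}) and (\ref{IGiv}) satisfy
\begin{equation}
\underline I(z,\hat z)=\frac{I(\zeta,\xi)}{1+\hat z},\qquad
\xi=\frac{\hat z}{1+\hat z},\qquad
\zeta^{d+H}=z^{d+H}(1+\hat z)^{-\kappa_1-\kappa_2},
\label{Pfaff}
\end{equation}
where $\kappa_i=L_i+L_i\cdot d$. Treat $H$ and $U$ as formal variables, subject only to $UU'=0$. Since $L_2\neq0$, the linear forms $U$ and $U'$ are not proportional. It is thus enough to check (\ref{Pfaff}) for $U=0$ and for $U'=0$. We fix $d$ and omit the common factor $A_d$.

For $U=0$, only $w=0$ contributes to $\underline I$, with the value $z^{d+H}[L_1+L_2]_d$. In $I$ only $w\geq0$ contributes, and the binomial series gives
\[
\zeta^{d+H}[L_1+L_2]_d\,(1-\xi)^{-\kappa_1-\kappa_2-1}.
\]
As $1-\xi=(1+\hat z)^{-1}$, this agrees with (\ref{Pfaff}).

For $U'=0$ we have $U=-L_2$ and $w+U=j-\kappa_2$. Put
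\[
c_d=\frac{[L_1]_d}{[-L_2]_{-L_2\cdot d}}=(-1)^{L_2\cdot d}\,[L_1]_d\,[L_2]_d\,\frac{L_2}{\kappa_2}.
\]
The sums over $j$ in $\underline I$ and in $I$ are, respectively,
\begin{align*}
&c_d\,z^{d+H}\hat z^{-\kappa_2}\,{}_2F_1(\kappa_1+1,-\kappa_2;1-\kappa_2;-\hat z),\\
&c_d\,\zeta^{d+H}\xi^{-\kappa_2}\,{}_2F_1(\kappa_1+1,1;1-\kappa_2;\xi).
\end{align*}
They are related as in (\ref{Pfaff}) by Pfaff's transformation
\[
{}_2F_1(a,b;c;x)=(1-x)^{-a}\,{}_2F_1\Big(a,c-b;c;\frac{x}{x-1}\Big)
\]
at $x=-\hat z$.

\begin{thebibliography}{99}
\small
\bibitem{W} J. Walcher, \emph{Opening mirror symmetry on the quintic}, Commun. Math. Phys. 276 (2007) 671.
\bibitem{PSW} R. Pandharipande, J. Solomon and J. Walcher, \emph{Disk enumeration on the quintic 3-fold}, J. Amer. Math. Soc. 21 (2008) 1169.
\bibitem{MW} D. R. Morrison and J. Walcher, \emph{D-branes and normal functions}, Adv. Theor. Math. Phys. 13 (2009) 553.
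\bibitem{JinS} M. Jinzenji and M. Shimizu, \emph{Open virtual structure constants and mirror computation of open Gromov-Witten invariants of projective hypersurfaces}, arXiv:1108.4766.
\bibitem{LMW} W. Lerche, P. Mayr and N. Warner, \emph{$N=1$ special geometry, mixed Hodge variations and toric geometry}, hep-th/0208039.
\bibitem{JS} H. Jockers and M. Soroush, \emph{Effective superpotentials for compact D5-brane Calabi-Yau geometries}, arXiv:0808.0761.
\bibitem{AHMM} M. Alim, M. Hecht, P. Mayr and A. Mertens, \emph{Mirror symmetry for toric branes on compact hypersurfaces}, arXiv:0901.2937.
\bibitem{AHJ} M. Alim, M. Hecht, H. Jockers, P. Mayr, A. Mertens and M. Soroush, \emph{Hints for off-shell mirror symmetry in type II/F-theory compactifications}, arXiv:0909.1842.
\bibitem{LLY} S. Li, B. H. Lian and S.-T. Yau, \emph{Picard-Fuchs equations for relative periods and Abel-Jacobi map for Calabi-Yau hypersurfaces}, Amer. J. Math. 134 (2012) 1345.
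\bibitem{Mayr} P. Mayr, \emph{$N=1$ mirror symmetry and open/closed string duality}, hep-th/0108229.
\bibitem{AB} M. Aganagic and C. Beem, \emph{The geometry of D-brane superpotentials}, arXiv:0909.2245.
\bibitem{HM} Y. Honma and M. Manabe, \emph{Open mirror symmetry for higher dimensional Calabi-Yau hypersurfaces}, arXiv:1507.08342.
\bibitem{LS} J. Li and Y. S. Song, \emph{Open string instantons and relative stable morphisms}, hep-th/0103100.
\bibitem{LY} C.-C. M. Liu and S. Yu, \emph{Open/closed correspondence via relative/local correspondence}, arXiv:2112.04418.
\bibitem{GGR} M. van Garrel, T. Graber and H. Ruddat, \emph{Local Gromov-Witten invariants are log invariants}, Adv. Math. 350 (2019) 860, arXiv:1712.05210.
\bibitem{WY} Y. Wang and F. You, \emph{Gromov-Witten theory beyond maximal contacts}, arXiv:2403.17200; \emph{Gromov-Witten theory of smooth pairs via projective bundles}, arXiv:2611.40305.
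\bibitem{AL} K. Aleshkin and C.-C. M. Liu, \emph{Open/closed correspondence and extended LG/CY correspondence for quintic threefolds}, arXiv:2309.14628.
\bibitem{DHT} C. F. Doran, A. Harder and A. Thompson, \emph{Mirror symmetry, Tyurin degenerations and fibrations on Calabi-Yau manifolds}, arXiv:1601.08110.
\bibitem{DKY} C. F. Doran, J. Kostiuk and F. You, \emph{The Doran-Harder-Thompson conjecture for toric complete intersections}, arXiv:1910.11955.
\bibitem{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160 (1998) 141.
\bibitem{IP} E.-N. Ionel and T. H. Parker, \emph{The Gopakumar-Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018) 1.
\bibitem{Li} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001) 509; \emph{A degeneration formula of GW-invariants}, ibid. 60 (2002) 199.
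\bibitem{AMW} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014) 1611.
\bibitem{Bat} V. V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993) 349.
\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989) 325.
\bibitem{DM} C. F. Doran and A. Malmendier, \emph{Calabi-Yau manifolds realizing symplectically rigid monodromy tuples}, arXiv:1503.07500.
\bibitem{KLR} B. Kim, H. Lho and H. Ruddat, \emph{The degeneration formula for stable log maps}, Manuscripta Math. 170 (2023) 63.
\bibitem{BP} J. Bryan and R. Pandharipande, \emph{The local Gromov-Witten theory of curves}, J. Amer. Math. Soc. 21 (2008) 101.
\bibitem{Chou} Y.-C. Chou, \emph{Integrality of genus zero Gopakumar-Vafa type invariants of semi-positive varieties}, arXiv:2312.01413.
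\bibitem{Iri} H. Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011) 2909.
\bibitem{Ga} A. Gathmann, \emph{Absolute and relative Gromov-Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002) 171.
\bibitem{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012) 201.
\bibitem{Man2} C. Manolache, \emph{Virtual push-forwards}, Geom. Topol. 16 (2012) 2003.
\end{thebibliography}

\end{document}
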